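\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\F{\mathcal{F}}
\newcommand\exd{\mathrm{d}}
\newcommand\dF{\partial_{\F}}
\newcommand\aF{\overline{\partial}_{\F}}
\newcommand\aFd{\overline{\partial}{}^{\dagger}_{\F}}
\newcommand\haar{\mathbf{h}}
\newcommand\ii{\mathbf{i}}
\newcommand\e{\varepsilon}
\newcommand\id{\mathrm{id}}
\newcommand\dom{\mathrm{dom}}

\title[The Fredholm Property for Twisted Dolbeault--Dirac Operators]
{A Direct Proof of the Fredholm Property for Negatively Twisted Dolbeault--Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, \'O Buachalla, and Somberg proved that the Dolbeault--Dirac operator of a compact quantum homogeneous K\"ahler space, twisted by a negative module, is Fredholm precisely when its top anti-holomorphic cohomology group has finite dimension. We derive this theorem, with its index formula, from the definitions, using two integrations by parts and finite-dimensional linear algebra. The K\"ahler and Nakano identities, the $\mathfrak{sl}_2$-representation, and Serre duality are not needed. The vanishing of lower cohomology and the spectral gap are obtained along the way.
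\end{abstract}

\maketitle

\section{Introduction}

On a compact complex manifold, twisted Dolbeault--Dirac operators are Fredholm because they are elliptic. Over a quantum homogeneous space the local methods of elliptic theory are unavailable, and the Fredholm property has to come from global geometry. A suitable setting is that of compact quantum homogeneous K\"ahler spaces, or CQH-K\"ahler spaces. These were introduced by Das, \'O Buachalla, and Somberg \cite{DOS}, building on the noncommutative K\"ahler structures of \cite{MMF3}. Their main theorem \cite[\S 1, Proposition 5.3, Theorem 5.4]{DOS} concerns a negative relative Hopf module $\F$ over such a space, of dimension $2n$. It says that the $\F$-twisted Dolbeault--Dirac operator is Fredholm if and only if $H^{(0,n)}_{\aF}$ is finite-dimensional, and that its index is then the holomorphic Euler characteristic.

The only earlier proof we know of extends over three papers. In \cite{OSV}, \'O Buachalla, \v{S}\v{t}ov\'i\v{c}ek, and van Roosmalen develop a theory of Lefschetz triples, and use it to prove the Nakano identities, and from these the Akizuki--Nakano identity. They also establish twisted Hodge decomposition, Serre duality, and Kodaira vanishing. In \cite{Gap} the Akizuki--Nakano identity is combined with the $\mathfrak{sl}_2$-relations to give a spectral gap. The Fredholm property is then deduced in \cite{DOS}.

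In this paper we bypass these results. It is enough to bound $\aF$ from below on those $(0,k)$-forms $\alpha$, with $k<n$, that are orthogonal to the exact forms. For such an $\alpha$, one integration by parts shows that $\dF\alpha$ is primitive. The forms $\alpha$ and $\aF\alpha$ are primitive for reasons of bidegree. So the norms of all three can be read off from the definition of the Hodge map, and a second integration by parts gives
\[
\|\aF\alpha\|^2-\|\dF\alpha\|^2=\theta(n-k)\|\alpha\|^2,
\]
where $\theta>0$ is the curvature constant of $\F$. Apart from the definitions, we use only the Peter--Weyl decomposition and the orthogonality relations for compact quantum groups.

The underlying idea is classical. Replacing the K\"ahler identities by Stokes' theorem is Siu's $\partial\overline{\partial}$-Bochner--Kodaira method \cite{Siu}, which was applied to $L^2$-estimates by Berndtsson \cite{Bern} and Raufi \cite{Raufi}. In \cite{Raufi} a non-primitive term is handled by a calculation in orthonormal coordinates. We have no such coordinates, and our restriction on $\alpha$ makes that term disappear. The displayed formula is itself a special case of the Akizuki--Nakano identity \cite[Corollary 7.8]{OSV}, and the reduction to finite-dimensional blocks is taken from \cite[\S 5.2]{MMF3} and \cite[\S 4]{DOS}. Our contribution is the shorter route to the theorem.

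\subsection{Summary of the Paper}

Definitions are collected in \S\ref{sec:prelim}. The displayed formula is proved in \S\ref{sec:estimate}, and the theorem in \S\ref{sec:Fred}. We work with the left-linear metric of \cite{Gap,OSV}, for which the Chern connection used in \cite{DOS} is defined. The appendix shows that the same proof applies to the right-linear metric adopted in \cite[Remark 2.5]{DOS}, and specifies how we read the definitions in that convention.

\section{Preliminaries on K\"ahler Structures}\label{sec:prelim}

This section fixes notation for the objects of \cite[\S 2, \S 3.2]{DOS}. The explicit formulae for the Hodge map and for Hermitian connections can be found in \cite[\S 2]{Pos}.

\subsection{Compact Quantum Group Algebras}

Let $A$ be a compact quantum group algebra, with coproduct $\Delta$, counit $\e$, and faithful Haar state $\haar$. Left coactions are written $m\mapsto m_{(-1)}\otimes m_{(0)}$, and $\widehat A$ is the set of isomorphism classes of irreducible comodules. We use two standard facts \cite[Chapter 11]{KS}. First, every left $A$-comodule $M$ is the direct sum of its isotypical components $M_V$, for $V\in\widehat A$. The coaction sends $M_V$ into $\mathcal C(V)\otimes M_V$, where $\mathcal C(V)\subseteq A$ is the finite-dimensional space of matrix coefficients of $V$. Second,
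\begin{align}\label{eqn:Schur}
\haar(ab^*)=\haar(b^*a)=0, && \text{for } a\in\mathcal C(V),\ b\in\mathcal C(W),\ V\neq W.
\end{align}

\subsection{CQH-K\"ahler Spaces}

A CQH-K\"ahler space has an underlying quantum homogeneous space $B\subseteq A$, which is in particular a unital $*$-subalgebra with $\Delta(B)\subseteq A\otimes B$. We put $B^+:=B\cap\ker(\e)$. Over $B$ we have a covariant differential $*$-calculus $(\Omega^\bullet,\exd)$ of total degree $2n$, finitely generated as a left $B$-module, with a covariant complex structure $\Omega^{(\bullet,\bullet)}$. The involution commutes with $\exd$, interchanges $\Omega^{(a,b)}$ and $\Omega^{(b,a)}$, and satisfies $(\omega\wedge\nu)^*=(-1)^{|\omega||\nu|}\nu^*\wedge\omega^*$. Spaces with a negative index are zero.

The \emph{K\"ahler form} is a coinvariant closed central real $(1,1)$-form $\kappa$ for which $L:=\kappa\wedge-$ gives bijections
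\begin{align}\label{eqn:Lef}
L^{n-k}:\Omega^k\to\Omega^{2n-k}, && \text{for } 0\le k\le n.
\end{align}
A form of degree $k\le n$ is \emph{primitive} if it is killed by $L^{n-k+1}$, and $P^{(a,b)}$ denotes the primitive $(a,b)$-forms. The \emph{Hodge map} is defined on the summands $L^jP^{(a,b)}$ of the Lefschetz decomposition by Weil's formula
\begin{align}\label{eqn:Weil}
\ast(L^j\omega):=(-1)^{k(k+1)/2}\,\ii^{a-b}\frac{j!}{(n-j-k)!}L^{n-j-k}\omega, && \omega\in P^{(a,b)},\ k=a+b.
\end{align}
It is a bijective covariant bimodule $*$-map, sending $\Omega^{(a,b)}$ to $\Omega^{(n-b,n-a)}$. The remaining axioms are that the metric $\ast(\omega\wedge\ast\nu^*)$ is positive definite, and that the integral $\int:=\haar\circ\ast:\Omega^{2n}\to\mathbb C$ vanishes on $\exd\Omega^{2n-1}$.

\subsection{Negative Modules}

Let $(\F,h,\aF)$ be a covariant Hermitian holomorphic module. Thus $\F$ is a relative Hopf module, finitely generated and projective as a left $B$-module, $\aF$ is a covariant flat $(0,1)$-connection, and $h:\F\times\F\to B$ is a covariant Hermitian pairing with $h(bf,ce)=b\,h(f,e)\,c^*$. We write
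\[
E:=\Omega^\bullet\otimes_B\F,
\]
with graded pieces $E^k$ and $E^{(a,b)}$. The maps $L$ and $\ast$ act on the first factor, so \eqref{eqn:Lef} and the notion of primitivity carry over to $E$. Extend $h$ to a map $E\times E\to\Omega^\bullet$, conjugate linear in the second variable, by
\[
\{\omega\otimes f,\nu\otimes e\}:=\omega\,h(f,e)\wedge\nu^*.
\]
The twisted metric is $g(\alpha,\beta):=\ast\{\alpha,\ast\beta\}$ for forms of equal degree, with distinct degrees declared orthogonal. Its positive definiteness is part of the definition of an Hermitian module \cite[Definition 2.4]{DOS}, so $\langle-,-\rangle:=\haar\circ g$ is an inner product. Setting $I(\alpha,\beta):=\int\{\alpha,\beta\}$ for forms whose degrees sum to $2n$, we have
\begin{align}\label{eqn:inner}
\langle\alpha,\beta\rangle=I(\alpha,\ast\beta), && \text{for }\alpha,\beta\in E^k.
\end{align}

The \emph{Chern connection} \cite{BM} is the connection $\nabla=\dF+\aF$ with $(0,1)$-part $\aF$ such that
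\begin{align}\label{eqn:Herm}
\exd h(f,e)=\{\nabla f,e\}+\{f,\nabla e\}, && \text{for } f,e\in\F.
\end{align}
It acts on $E$ by $\nabla(\omega\otimes f)=\exd\omega\otimes f+(-1)^{|\omega|}\omega\wedge\nabla f$. We assume from now on that $\F$ is \emph{negative}, that is, for some $\theta>0$ we have $\nabla^2f=\ii\theta\,\kappa\otimes f$ for all $f\in\F$. Since $\kappa$ is closed and central, and $\nabla^2(\omega\otimes f)=\omega\wedge\nabla^2f$, it follows that on all of $E$
\begin{align}\label{eqn:curv}
\nabla L=L\nabla, && \nabla^2=\ii\theta L.
\end{align}
The cohomology groups of the complex $(E^{(0,\bullet)},\aF)$ are denoted by $H^{(0,k)}_{\aF}$, and the alternating sum of their dimensions, when these are finite, by $\chi_{\aF}$.

\section{A Lower Bound for the Dolbeault Operator}\label{sec:estimate}

In this section we record two elementary properties of the pairing $I$, and use them to prove the formula stated in the introduction.

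\subsection{Primitive Forms and Integration by Parts}

Comparing bidegrees in \eqref{eqn:Lef} gives
\begin{align}\label{eqn:bideg}
E^{(a,b)}=L^{a+b-n}E^{(n-b,n-a)}, && \text{for } a+b\ge n,
\end{align}
and likewise for $\Omega^{(a,b)}$. Hence these spaces vanish if $a>n$ or $b>n$. This has two consequences. Every element of $E^{(0,k)}$ is primitive, since $L^{n-k+1}$ sends it into $E^{(n-k+1,n+1)}$. Also, distinct bidegrees are orthogonal, since $\{\alpha,\ast\beta\}\in\Omega^{(n+a-a',n+b-b')}$ for $\alpha\in E^{(a,b)}$ and $\beta\in E^{(a',b')}$.

Define non-zero constants $c_0,\dots,c_n$ by
\begin{align*}
c_k:=\frac{(-1)^{k(k+1)/2}\,\ii^k}{(n-k)!}, && \text{so that}\quad \frac{c_{k+1}}{c_k}=(-1)^{k+1}\ii\,(n-k).
\end{align*}

\begin{lem}\label{lem:two}
For $\alpha\in E^k$, it holds that
\begin{align}
\langle\alpha,\beta\rangle&=(-1)^ac_k\,I(\alpha,L^{n-k}\beta), && \text{for primitive }\beta\in E^{(a,k-a)},\label{eqn:sign}\\
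I(\nabla\alpha,\beta)&=(-1)^{k+1}I(\alpha,\nabla\beta), && \text{for }\beta\in E^{2n-k-1}.\label{eqn:parts}
\end{align}
\end{lem}

\begin{proof}
As $\F$ is projective, the primitive elements of $E^{(a,b)}$ are those of $P^{(a,b)}\otimes_B\F$. So \eqref{eqn:sign} follows from \eqref{eqn:inner} and the case $j=0$ of \eqref{eqn:Weil}, the complex conjugate of $\ii^{a-b}$ being $(-1)^a\ii^k$.

For \eqref{eqn:parts}, take $\alpha=\omega\otimes f$ and $\beta=\nu\otimes e$. The sign in $\nabla\beta$ cancels the sign coming from the involution, so that
\begin{align*}
\{\nabla\alpha,\beta\}&=(\exd\omega)\,h(f,e)\wedge\nu^*+(-1)^k\omega\wedge\{\nabla f,e\}\wedge\nu^*,\\
\{\alpha,\nabla\beta\}&=\omega\,h(f,e)\wedge\exd\nu^*+\omega\wedge\{f,\nabla e\}\wedge\nu^*.
\end{align*}
By \eqref{eqn:Herm} we get $\{\nabla\alpha,\beta\}+(-1)^k\{\alpha,\nabla\beta\}=\exd\{\alpha,\beta\}$, and this has integral zero.
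\end{proof}

\subsection{The Basic Identity}

We now integrate by parts twice.

\begin{prop}\label{prop:basic}
Let $0\le k<n$, and let $\alpha\in E^{(0,k)}$ be orthogonal to $\aF E^{(0,k-1)}$. Then
\[
\|\aF\alpha\|^2-\|\dF\alpha\|^2=\theta(n-k)\|\alpha\|^2.
\]
In particular, $\|\aF\alpha\|\ge\sqrt\theta\,\|\alpha\|$.
\end{prop}

\begin{proof}
We first show that $\dF\alpha$ is primitive. The form $\aF\alpha$ is primitive, and $L^{n-k}\dF\alpha$ lies in $E^{(n-k+1,n)}$. So by \eqref{eqn:bideg} there is a $\gamma\in E^{(0,k-1)}$ with
\[
\nabla L^{n-k}\alpha=L^{n-k}\dF\alpha=L^{n-k+1}\gamma.
\]
If $k=0$, then $\gamma=0$. If $k>0$, then $\alpha$ is orthogonal to $\aF\gamma$ by assumption, and to $\dF\gamma$ by bidegree, so Lemma \ref{lem:two} gives
\[
0=\langle\nabla\gamma,\alpha\rangle=c_k\,I(\nabla\gamma,L^{n-k}\alpha)=(-1)^kc_k\,I(\gamma,L^{n-k+1}\gamma)=(-1)^k\frac{c_k}{c_{k-1}}\|\gamma\|^2.
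\]
In both cases $\gamma=0$, and so $\dF\alpha$ is primitive.

We may therefore apply \eqref{eqn:sign} to $\aF\alpha$, with $a=0$, and to $\dF\alpha$, with $a=1$. Using \eqref{eqn:parts} and \eqref{eqn:curv}, and then \eqref{eqn:sign} for $\alpha$, we obtain
\begin{align*}
\|\aF\alpha\|^2-\|\dF\alpha\|^2
&=\langle\nabla\alpha,\aF\alpha\rangle-\langle\nabla\alpha,\dF\alpha\rangle\\
&=c_{k+1}\,I(\nabla\alpha,L^{n-k-1}\nabla\alpha)\\
&=(-1)^{k+1}c_{k+1}\,I(\alpha,\ii\theta L^{n-k}\alpha)\\
&=(-1)^{k+1}(-\ii\theta)\frac{c_{k+1}}{c_k}\|\alpha\|^2
=\theta(n-k)\|\alpha\|^2.\qedhere
\end{align*}
\end{proof}

\section{The Fredholm Property}\label{sec:Fred}

In this section we split the twisted Dolbeault complex into finite-dimensional blocks, and apply Proposition \ref{prop:basic} to each of them.

\subsection{Peter--Weyl Blocks}

\begin{lem}\label{lem:PW}
The isotypical components $E_V$ are finite-dimensional and mutually orthogonal.
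\end{lem}

\begin{proof}
Covariance of $h$, $\wedge$, and $\ast$ gives $\Delta(g(\alpha,\beta))=\alpha_{(-1)}\beta_{(-1)}^*\otimes g(\alpha_{(0)},\beta_{(0)})$. Applying $\id\otimes\e$, we get
\begin{equation}\label{eqn:cov}
g(\alpha,\beta)=\alpha_{(-1)}\beta_{(-1)}^*\,\e\big(g(\alpha_{(0)},\beta_{(0)})\big).
\end{equation}
Orthogonality now follows from \eqref{eqn:Schur}. Since $g$ is left $B$-linear in its first variable, $\e(g(\alpha,\beta))$ depends on $\alpha$ only through its class $[\alpha]\in E/B^+E$. So by \eqref{eqn:cov}, if $\alpha_{(-1)}\otimes[\alpha_{(0)}]=0$, then $g(\alpha,\alpha)=0$, and hence $\alpha=0$. Thus $E_V$ embeds in $\mathcal C(V)\otimes(E/B^+E)$. This space is finite-dimensional, because $E$ is a finitely generated left $B$-module.
\end{proof}

Each $E_V$ is bigraded and is preserved by the comodule map $\aF$. By the lemma, $\aF$ has an adjoint $\aFd$, of bidegree $(0,-1)$, given by taking adjoints block by block. Put $C_V:=E^{(0,\bullet)}\cap E_V$, and let $D_V$ be the restriction of $\aF+\aFd$ to $C_V$. The completion $L^2(E^{(0,\bullet)})$ is the Hilbert space direct sum of the $C_V$. On it, the closure of $\aF+\aFd$ is the \emph{twisted Dolbeault--Dirac operator}
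\begin{align*}
D(x_V)_V=(D_Vx_V)_V, && \dom(D)=\Big\{(x_V)_V\in L^2(E^{(0,\bullet)}) \,\Big|\, \sum_V\|D_Vx_V\|^2<\infty\Big\}.
\end{align*}
Indeed, this operator is closed since each $D_V$ is continuous, and the finite truncations of any $x\in\dom(D)$ converge to $x$ in the graph norm. The same description holds on all of $E$, so one may restrict to $(0,\bullet)$-forms before or after taking the closure. The operator $D$ reverses the parity of the degree, and we write
\[
D^+:\dom(D)\cap L^2\big(E^{(0,\mathrm{even})}\big)\to L^2\big(E^{(0,\mathrm{odd})}\big)
\]
for its restriction to even forms. It is closed and densely defined, and so is \emph{Fredholm} exactly when its kernel and cokernel are finite-dimensional.

\subsection{The Kernel, the Cokernel, and the Index}

\begin{thm}[Das--\'O Buachalla--Somberg]\label{thm:main}
Let $\F$ be a negative covariant Hermitian holomorphic module over a $2n$-dimensional CQH-K\"ahler space. Then $H^{(0,k)}_{\aF}=0$ for all $k\neq n$, and $D^+$ has closed range. Moreover, $D^+$ is Fredholm if and only if $H^{(0,n)}_{\aF}$ is finite-dimensional, in which case
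\[
\mathrm{index}(D^+)=(-1)^n\dim H^{(0,n)}_{\aF}=\chi_{\aF}.
\]
\end{thm}

\begin{proof}
In the finite-dimensional complex $C_V$, let $R_V$ be the image of $\aF$, let $N_V$ be the orthogonal complement of its kernel, and let $K_V$ be the orthogonal complement of $R_V$ in that kernel. This gives a graded orthogonal decomposition
\[
C_V=K_V\oplus N_V\oplus R_V.
\]
The algebraic direct sum $K:=\bigoplus_VK_V$ is isomorphic to $H^{(0,\bullet)}_{\aF}$ as a graded vector space. The map $\aF$ restricts to a bijection $T_V:N_V\to R_V$ and vanishes on the other two summands, so
\[
D_V=\begin{pmatrix}0&0&0\\0&0&T_V^\dagger\\0&T_V&0\end{pmatrix}.
\]

Both $K_V$ and $N_V$ are orthogonal to $\aF E^{(0,\bullet)}=\bigoplus_WR_W$, so Proposition \ref{prop:basic} applies to their elements of degree $k<n$. Since $\aF$ kills $K_V$, we conclude that $K\subseteq E^{(0,n)}$, which is the vanishing statement. Since $\aF$ kills $E^{(0,n)}$, the space $N_V$ lies in degrees $k<n$, and we conclude that
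\begin{align*}
\|(T_V^\dagger)^{-1}\|=\|T_V^{-1}\|\le\theta^{-1/2}, && \text{for all } V\in\widehat A.
\end{align*}

The block form shows that $\ker(D)$ is the closure $\overline K$, and that $\mathrm{im}(D)\subseteq K^\perp$. Conversely, for $y\in K^\perp$, let $x_V\in N_V\oplus R_V$ be the solution of $D_Vx_V=y_V$. Then $\|x_V\|\le\theta^{-1/2}\|y_V\|$, so $x=(x_V)_V$ lies in $\dom(D)$ and $Dx=y$. Hence $\mathrm{im}(D)=K^\perp$.

As $D$ reverses parity, the range of $D^+$ is the odd part of $K^\perp$, which is closed. Its kernel is the even part of $\overline K$, and its cokernel is isomorphic to the odd part of $\overline K$. So the kernel and cokernel are $\overline K$ and $0$ when $n$ is even, and $0$ and $\overline K$ when $n$ is odd. Since $K\cong H^{(0,n)}_{\aF}$, the theorem follows.
\end{proof}

\begin{rem}
The proof also shows that the non-zero eigenvalues of $D$ have absolute value at least $\sqrt\theta$, recovering the spectral gap for $D$ found in \cite{Gap}. For the irreducible quantum flag manifolds, the explicit indices of \cite[\S 6]{DOS} follow from Theorem \ref{thm:main} once $H^{(0,n)}_{\aF}$ has been computed, as it is there, from the Borel--Weil theorem and Serre duality. We do not revisit that computation.
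\end{rem}

\appendix

\section{The Right-Linear Metric}

In \cite[\S 2.5]{DOS} the module $\F$ carries a covariant Hermitian pairing $h'$ which is linear in the second variable, with $h'(e,fb)=h'(e,f)b$ and $h'(be,f)=h'(e,b^*f)$. The Haar state need not be a trace, so the resulting norm needs separate comment. In this convention we replace $\ast\{-,-\}$, on forms whose degrees sum to $2n$, by
\[
p(\omega\otimes f,\nu\otimes e):=(-1)^{|\omega|}\,h'\big(e,\ast(\nu^*\wedge\omega)f\big),
\]
and put $I:=\haar\circ p$ and $g(\alpha,\beta):=p(\alpha,\ast\beta)$. Then $g$ is the metric of \cite[\S 2.5]{DOS}, with its arguments interchanged and the Koszul sign $(-1)^{|\omega|}$ included. This sign is not displayed in \cite{DOS}, but it is required by the normalisation \eqref{eqn:Weil}. Without it, the classical form $\kappa=\frac{\ii}{2}\exd z\wedge\exd\bar z$ would give $\exd z$ squared length $-2$.

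For the compatibility of a connection with the metric, \cite{DOS} refers to condition \eqref{eqn:Herm}. This cannot be written literally for $h'$ and a left connection, since a $1$-form would stand between the two arguments of $h'$. However, in the left-linear convention \eqref{eqn:Herm} is equivalent to \eqref{eqn:parts}. Indeed, let $\delta\in\Omega^1$ be the difference of the two sides of \eqref{eqn:Herm}. By the calculation in Lemma \ref{lem:two} with $\nu=1$, condition \eqref{eqn:parts} gives $\int\omega\wedge\delta=0$ for all $\omega\in\Omega^{2n-1}$, and so $\delta=0$ by positivity. Condition \eqref{eqn:parts} is meaningful in both conventions, and amounts to the usual formula $\nabla^\dagger=-\ast\nabla\ast$. We therefore take it as the meaning of compatibility with $h'$.

\begin{prop}
With these definitions, Theorem \ref{thm:main} holds for the right-linear metric.
\end{prop}

\begin{proof}
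Orthogonality of bidegrees and \eqref{eqn:sign} follow from \eqref{eqn:Weil} and \eqref{eqn:inner} exactly as before, so the proof of Proposition \ref{prop:basic} is unchanged. In \eqref{eqn:cov} the product $\alpha_{(-1)}\beta_{(-1)}^*$ becomes $\beta_{(-1)}^*\alpha_{(-1)}$, to which \eqref{eqn:Schur} also applies. The metric $g$ is now right $B$-linear in its first variable. Since $B^+E=EB^+$ for the relative Hopf modules of \cite[\S 2.8]{DOS}, the scalar $\e(g(\alpha,\beta))$ again depends on $\alpha$ only through $[\alpha]$. Thus Lemma \ref{lem:PW} holds, and the rest of \S\ref{sec:Fred} applies word for word.
\end{proof}

\begin{rem}
This reading places no restriction on $(\F,h',\aF)$, since it always yields a unique Chern connection, as \cite[\S 2.6]{DOS} requires. By Lemma \ref{lem:PW}, whose proof does not involve $\nabla$, there is a unique operator $\dF$ satisfying $I(\aF\alpha,\beta)=(-1)^{|\alpha|+1}I(\alpha,\dF\beta)$. The definition of $p$ gives, for $\eta\in\Omega^\bullet$,
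\begin{align*}
I(\eta\wedge\alpha,\beta)=(-1)^{|\eta||\alpha|}I(\alpha,\eta^*\wedge\beta), && \overline{I(\alpha,\beta)}=(-1)^{|\alpha|}I(\beta,\alpha).
\end{align*}
The first identity turns the Leibniz rule for $\aF$ into the Leibniz rule for $\dF$. The second shows that $\dF+\aF$ satisfies \eqref{eqn:parts}.
\end{rem}

\end{document}
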